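\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs, tikz}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[An Elementary Proof of Propagation of Singularities]
{An Elementary Proof of Propagation of Singularities\\ for the Stochastic Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stochastic wave equation, singularities, law of the iterated logarithm}
\subjclass[2020]{60H15, 60G17}

\begin{abstract}
Lee and Xiao proved that the linear stochastic wave equation on the line, with noise that is
white in time and has a Riesz covariance in space, has random singularities that travel along
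characteristics. We give a short and self-contained proof of their theorem, based on one union
bound and one second moment computation. The same union bound reduces their sharp simultaneous
law of the iterated logarithm to the classical law for fractional Brownian motion.
\end{abstract}

\maketitle

\section{Introduction}

Fix $0<\beta<1$, and let $u$ be the mild solution, in the sense of Dalang \cite{D99}, of
\begin{equation}\label{SWE}
\begin{cases}
\partial_t^2 u(t,x)-\partial_x^2 u(t,x)=\dot W(t,x), \quad t\ge 0,\ x\in\R,\\
u(0,x)=\partial_t u(0,x)=0,
\end{cases}
\end{equation}
where the centered Gaussian noise $\dot W$ has covariance
\[
\E[\dot W(t,x)\dot W(t',x')]=\delta_0(t-t')\,|x-x'|^{-\beta}.
\]
At a fixed point with $t>0$, the increments of $u$ along a characteristic obey a law of the
iterated logarithm (LIL) with rate
\[
\psi(h)=\sqrt{h^{2-\beta}\log\log(1/h)}, \qquad 0<h<1/e.
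\]
A singularity is a random point at which these increments are not $O(\psi(h))$. This article
is about why such points exist and why they persist along the other characteristic.

Exceptional points of this kind were found on Brownian paths by Orey and Taylor \cite{OT74}.
Walsh discovered that they propagate, first for the Brownian sheet \cite{W82} and then for the
wave equation with space-time white noise \cite{W86}. Carmona and Nualart \cite{CN88} treated
nonlinear equations with white noise by martingale methods, and Blath and Martin \cite{BM08}
treated the semi-fractional Brownian sheet.

For equation \eqref{SWE}, existence and propagation were proved by Lee and Xiao
\cite[Theorem 4.3]{LX22}. They first establish a sharp LIL that holds simultaneously at all
points of a characteristic. The upper bound comes from exact variance formulas and a refined
Gaussian tail estimate of Talagrand, and the lower bound from correlation estimates and a
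Borel--Cantelli lemma for dependent events. They then produce a singular point from the uniform
modulus of continuity of fractional Brownian motion and Meyer's section theorem. More recently,
Chen and Lee \cite{CL25} obtained an analogous theorem for the damped Klein--Gordon equation
with white noise. Their work shows that a simultaneous upper bound with an unspecified constant
is enough for propagation.

Our aim is to prove the full theorem of Lee and Xiao using only the Gaussian tail bound,
Chebyshev's inequality, the first Borel--Cantelli lemma and Kolmogorov's continuity theorem.
We keep the plan of \cite{W82, BM08, LX22}, in which the noise is cut at a fixed time, the
singularity is found in the past, and the future is shown to be too small to remove it. As in
\cite[Lemma 4.1]{LX22}, the past is a fractional Brownian motion. The simplification lies in
how the steps are carried out.
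\begin{itemize}
\item[(i)] The noise keeps its form under a shear that straightens one family of
characteristics. In the sheared coordinates, the variances needed for the future are bounded by
areas, and the dyadic chaining of Kolmogorov and Dudley \cite{Du67} can be done in a single
union bound.
\item[(ii)] Large increments of the past are found from the variance of an exponential sum.
This is the second moment argument familiar from Kahane's multiplicative chaos \cite{K85}.
It needs no estimate on the decay of correlations.
\item[(iii)] The nested intervals of \cite{OT74} are chosen from a countable list. The
resulting point is measurable by construction, so no section theorem is needed.
\end{itemize}

Section 2 contains the comparison of the solution with its past. In Section 3 we deduce from it,
in a few lines, the sharp simultaneous LIL of \cite[Propositions 2.1 and 3.1]{LX22}. That
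section quotes the LIL for fractional Brownian motion and is not used afterwards. In Section 4
we construct a singular point and prove the main result, Theorem \ref{Thm:sing}.

The argument depends on the noise being additive. It does not address the nonlinear problem
raised in \cite{LX22}.

\section{Simultaneous Law of Iterated Logarithm: A Comparison Estimate}

We regard the noise as a centered Gaussian family $W(A)$ on a complete probability space,
indexed by the bounded Borel sets $A\subset\R_+\times\R$, with
\[
\E[W(A)W(B)]=\int_0^\infty dt\iint_{\R^2}{\bf 1}_A(t,x)\,|x-x'|^{-\beta}\,{\bf 1}_B(t,x')\,dx\,dx'.
\]
Then $u(t,x)=\frac12 W\{(t',x'): t'\ge 0,\ |x-x'|\le t-t'\}$. Following \cite{LX22}, put
\[
\tilde u(\tau,\lambda)=u\Big(\frac{\tau+\lambda}{\sqrt2},\frac{\lambda-\tau}{\sqrt2}\Big),
\qquad \tau,\lambda\ge 0.
\]
For $a>0$, let $\mathscr F_a$ be generated by the null sets and the variables $W(A)$ with
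$A\subset[0,a/\sqrt2)\times\R$.

We describe the noise in the sheared coordinates $(s,z)=(\sqrt2\,t,\,(t+x)/\sqrt2)$. For a bounded
Borel set $A\subset\R_+\times\R$ in the $(s,z)$-plane, let $M(A)$ be $\frac12W$ of the
corresponding set in the $(t,x)$-plane. At a fixed time, $x-x'=\sqrt2(z-z')$. Hence, with
$\kappa=2^{-(3+\beta)/2}$,
\begin{equation}\label{cov}
\E[M(A)M(B)]=\kappa\int_0^\infty ds\iint_{\R^2}
{\bf 1}_A(s,z)\,|z-z'|^{-\beta}\,{\bf 1}_B(s,z')\,dz\,dz'.
\end{equation}
Since $(t-x)/\sqrt2=s-z$, the solution becomes
\begin{equation}\label{cone}
\tilde u(\tau,\lambda)=M\{(s,z): z\le\lambda,\ 0\le s\le\tau+z\}.
\end{equation}

Suppose that $A,B\subset\R_+\times J$, where $J$ is an interval of length $r$, and write
$|A\triangle B|$ for the area of the symmetric difference. We have
$|{\bf 1}_A-{\bf 1}_B|={\bf 1}_{A\triangle B}$, $2\kappa\le1$, and
$\int_J|z-z'|^{-\beta}dz'\le 2r^{1-\beta}/(1-\beta)$ for $z\in J$. So \eqref{cov} gives
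\begin{equation}\label{area}
\E\big[(M(A)-M(B))^2\big]\le\frac{r^{1-\beta}}{1-\beta}\,|A\triangle B|.
\end{equation}

Fix $a>0$. For $\lambda,b,h\ge0$ define the past and the future parts
\begin{align*}
X_a(\lambda)&=M\big([0,a)\times(0,\lambda]\big),\\
Y_a(\lambda,b,h)&=M\{(s,z):\lambda<z\le\lambda+h,\ a\le s\le a+b+z-\lambda\}.
\end{align*}
The sets that define $\tilde u$, $X_a$ and $Y_a$ are locally Lipschitz functions of their
parameters for the distance $|A\triangle B|$. By \eqref{area} and Kolmogorov's theorem, these
three Gaussian fields have continuous versions, which we use throughout. The process $X_a$ is
$\mathscr F_a$-measurable. The field $Y_a$ is uncorrelated with the noise in $\{s<a\}$, and so it
is independent of $\mathscr F_a$. Integrating in \eqref{cov}, we find
\begin{equation}\label{varX}
\E\big[(X_a(\lambda+h)-X_a(\lambda))^2\big]=\tfrac12K_\beta^2\,a\,h^{2-\beta},
\qquad K_\beta^2=\frac{2^{(1-\beta)/2}}{(2-\beta)(1-\beta)}.
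\end{equation}

By \eqref{cone}, the increment $\tilde u(\tau,\lambda+h)-\tilde u(\tau,\lambda)$ is the noise of
the trapezoid $\{\lambda<z\le\lambda+h,\ 0\le s\le\tau+z\}$. If $\tau+\lambda\ge a$, we may cut
it along $s=a$, as in Figure \ref{fig}, and obtain
\begin{equation}\label{split}
\tilde u(\tau,\lambda+h)-\tilde u(\tau,\lambda)
=X_a(\lambda+h)-X_a(\lambda)+Y_a(\lambda,\tau+\lambda-a,h).
\end{equation}
By continuity, \eqref{split} holds almost surely for all such $\tau,\lambda,h$ at once.

\begin{figure}[ht]
\begin{tikzpicture}
\fill[lightgray] (0,1) rectangle (3,1.8);
\draw[->] (0,0) -- (8.2,0) node[right] {$s$};
\draw[->] (0,0) -- (0,2.5) node[above] {$z$};
\draw[thick] (0,1) -- (6.4,1) -- (7.2,1.8) -- (0,1.8) -- cycle;
\draw[dashed] (3,0) node[below] {$a$} -- (3,2.3);
\draw[dashed] (6.4,0) node[below] {$\tau+\lambda$} -- (6.4,1);
\node[left] at (0,1) {$\lambda$};
\node[left] at (0,1.8) {$\lambda+h$};
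\node at (1.5,1.4) {past};
\node at (4.8,1.4) {future};
\end{tikzpicture}
\caption{The shaded rectangle does not depend on $\tau$.}\label{fig}
\end{figure}

We will compare the following two quantities, which take values in $[0,\infty]$:
\[
L(\tau,\lambda)=\limsup_{h\to0+}\frac{|\tilde u(\tau,\lambda+h)-\tilde u(\tau,\lambda)|}{\psi(h)},
\qquad
\ell_a(\lambda)=\limsup_{h\to0+}\frac{|X_a(\lambda+h)-X_a(\lambda)|}{\psi(h)}.
\]

\begin{proposition}\label{Prop:comp}
There is a finite constant $C$, depending only on $\beta$, with the following property. Let $a>0$
and let $\Lambda$ be an $\mathscr F_a$-measurable random variable with values in $[0,\infty)$.
Then almost surely, for all $\tau\ge0$ with $\tau+\Lambda\ge a$,
\begin{equation}\label{comp}
\ell_a(\Lambda)-C\sqrt{\tau+\Lambda-a}\le L(\tau,\Lambda)\le\ell_a(\Lambda)+C\sqrt{\tau+\Lambda-a}.
\end{equation}
\end{proposition}

The proof rests on the following form of the standard chaining argument.

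\begin{lemma}\label{Lem:chain}
Let $Z_n$, $n\ge n_0\ge3$, be continuous centered Gaussian fields on $[0,1]^2$ with $Z_n(0)=0$ and
$\E[(Z_n(p)-Z_n(q))^2]\le\|p-q\|_\infty$. Then almost surely
$\sup_p|Z_n(p)|\le C_0\sqrt{\log n}$ for all large $n$, where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
For $p\in[0,1)^2$, obtain $p^{(k)}$ by rounding both coordinates down to multiples of $2^{-k}$.
Thus $p^{(0)}=0$ and $p^{(k)}\to p$. For each $k\ge1$ there are $4^k$ pairs
$(p^{(k-1)},p^{(k)})$, and the increment of $Z_n$ across each pair has variance at most $2^{-k}$.
By the Gaussian tail bound, the probability that
\begin{equation}\label{link}
|Z_n(p^{(k)})-Z_n(p^{(k-1)})|\le 2\cdot2^{-k/2}\sqrt{k+\log n}
\end{equation}
fails for one of these pairs is at most $4^k\cdot2e^{-2(k+\log n)}=2(4/e^2)^kn^{-2}$. This is
summable over $k$ and $n$. By the Borel--Cantelli lemma, almost surely, for all large $n$,
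\eqref{link} holds for every $k$ and $p$. Summing over $k$ and using continuity gives the claim
with $C_0=2\sum_{k\ge1}2^{-k/2}\sqrt{k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:comp}]
Fix $\lambda\ge0$ and $T>0$. For $n$ so large that $r=2^{-n}\le T$, set
\[
Z_n(p)=\sigma_n^{-1}\,Y_a(\lambda,Tp_1,rp_2), \qquad
\sigma_n^2=\frac{3T\,r^{2-\beta}}{1-\beta}, \qquad p\in[0,1]^2.
\]
The trapezoid that defines $Z_n(p)$ lies in the strip $\lambda<z\le\lambda+r$. Changing $p_1$ by
$\eps$ adds or removes a set of area at most $Tr\eps$. Changing $p_2$ by $\eps$ adds or removes a
set of area at most $(T+r)r\eps\le2Tr\eps$. So \eqref{area} shows that Lemma \ref{Lem:chain}
applies. For small $h$ with $2^{-n-1}<h\le2^{-n}$, we have $r\le2h$ and
$\log n\le2\log\log(1/h)$. Therefore, with $C$ depending only on $\beta$,
\begin{equation}\label{future}
\limsup_{h\to0+}\ \sup_{0\le b\le T}\frac{|Y_a(\lambda,b,h)|}{\psi(h)}\le C\sqrt T
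\quad\text{a.s.}
\end{equation}

By continuity, $b$ and $h$ may be restricted to the rationals, so the left side of \eqref{future}
is a Borel function of $(\lambda,Y_a)\in\R_+\times C(\R_+^3)$. Since $\Lambda$ is independent of
$Y_a$, Fubini's theorem allows us to replace $\lambda$ by $\Lambda$ in \eqref{future}. Take an
event of probability 1 on which the resulting bound holds for all rational $T>0$ and
\eqref{split} holds. On this event, for any $\tau$ as in the statement, divide \eqref{split} at
$\lambda=\Lambda$ by $\psi(h)$ and apply the triangle inequality. Letting $T$ decrease to
$\tau+\Lambda-a$ through the rationals gives \eqref{comp}.
\end{proof}

\section{Simultaneous Law of Iterated Logarithm: The Exact Constant}

The error in \eqref{comp} vanishes as the cut $s=a$ approaches the point of observation. This
yields both halves of the sharp law in \cite{LX22}. We use the classical LIL
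(see \cite{O72} and \cite[Chapter 7]{MR06}): if $B$ is a fractional Brownian motion of index
$H\in(0,1)$ with $\E[B(1)^2]=1$, then
\[
\limsup_{h\to0+}\frac{|B(h)|}{\sqrt{2h^{2H}\log\log(1/h)}}=1\quad\text{a.s.}
\]

\begin{proposition}\label{Prop:LIL}
For each $\lambda>0$, almost surely, $L(\tau,\lambda)=K_\beta\sqrt{\tau+\lambda}$ for all
$\tau\ge0$.
\end{proposition}

\begin{proof}
By \eqref{varX}, the process $h\mapsto X_a(\lambda+h)-X_a(\lambda)$ is $K_\beta\sqrt{a/2}$ times
such a fractional Brownian motion with $H=1-\beta/2$. Hence $\ell_a(\lambda)=K_\beta\sqrt a$ a.s.
By Proposition \ref{Prop:comp}, almost surely, for all $\tau\ge0$ and all rational
$a\in(0,\tau+\lambda]$,
\[
\big|L(\tau,\lambda)-K_\beta\sqrt a\,\big|\le C\sqrt{\tau+\lambda-a}.
\]
Let $a$ increase to $\tau+\lambda$.
\end{proof}

\section{Singular Points and Their Propagation}

As in \cite{LX22}, the point $(\tau,\lambda)$ is called \emph{singular in the $\lambda$-direction}
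when $L(\tau,\lambda)=\infty$. In view of Proposition \ref{Prop:comp}, it remains to find an
$\mathscr F_a$-measurable point at which $\ell_a$ is infinite. Fix $a>0$ and write $X=X_a$. By a
\emph{rational interval} we mean $[\alpha,\alpha']$ with rational endpoints $0<\alpha<\alpha'$.

\begin{lemma}\label{Lem:large}
Let $I$ be a rational interval and let $n\ge3$. Almost surely, there are rational numbers
$\lambda\in I$ and $h\in(0,1/n)$ such that $X(\lambda+h)-X(\lambda)>n\psi(h)$.
\end{lemma}

\begin{proof}
Divide $I=[\alpha,\alpha']$ into $N$ pieces of length $h=(\alpha'-\alpha)/N$. With
$c=K_\beta\sqrt{a/2}$, put
\[
\xi_j=\frac{X(\alpha+jh)-X(\alpha+(j-1)h)}{c\,h^{1-\beta/2}}, \qquad 1\le j\le N.
\]
These variables are standard normal by \eqref{varX}. Their correlations $\rho_{jk}$ lie in
$[0,1]$, because the kernel in \eqref{cov} is positive. Since $\sum_j\xi_j$ telescopes,
\eqref{varX} also gives
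\[
\sum_{j,k}\rho_{jk}=\mathrm{Var}\Big(\sum_j\xi_j\Big)=N^{2-\beta}.
\]
Let $\theta=\sqrt{(\beta/2)\log N}$ and $S=N^{-1}\sum_je^{\theta\xi_j-\theta^2/2}$, so that
$\E S=1$. By convexity, $e^{\theta^2\rho}-1\le\rho\,e^{\theta^2}$ for $0\le\rho\le1$. Hence
\[
\mathrm{Var}(S)=N^{-2}\sum_{j,k}\big(e^{\theta^2\rho_{jk}}-1\big)
\le N^{-\beta}e^{\theta^2}=N^{-\beta/2}.
\]
If $\max_j\xi_j\le\theta/4$, then $S\le e^{-\theta^2/4}$, which is at most $1/2$ for large $N$.
By Chebyshev's inequality, with probability at least $1-4N^{-\beta/2}$, one of the $N$ increments
of $X$ therefore exceeds $c\,h^{1-\beta/2}\theta/4$. For large $N$ this number is greater than
$n\psi(h)$, since $\log\log(1/h)=o(\log N)$, and also $h<1/n$. The event in the lemma does not
depend on $N$, so it has probability 1.
\end{proof}

\begin{lemma}\label{Lem:point}
There is an $\mathscr F_a$-measurable random variable $\Lambda$ with values in $[1,2]$ such that
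$\ell_a(\Lambda)=\infty$ a.s.
\end{lemma}

\begin{proof}
Let $\Omega_0\in\mathscr F_a$ be the event of probability 1 on which the conclusion of Lemma
\ref{Lem:large} holds for all $I$ and $n$. Fix a list of all pairs $(J,h)$, where $J$ is a rational
interval and $h\in(0,1/3)$ is rational. On $\Omega_0$, start from $I_2=[1,2]$. For $n\ge3$, let
$(I_n,h_n)$ be the first pair $(J,h)$ in the list such that $J\subset I_{n-1}$, $h<1/n$ and
\begin{equation}\label{nest}
X(\lambda+h)-X(\lambda)\ge n\psi(h)\quad\text{for all }\lambda\in J.
\end{equation}
Such a pair exists by Lemma \ref{Lem:large} and the continuity of $X$. It is enough to check
\eqref{nest} at rational $\lambda$, so by induction each $(I_n,h_n)$ is $\mathscr F_a$-measurable.
Set $\Lambda=\sup_n\min I_n$ on $\Omega_0$ and $\Lambda=1$ elsewhere. On $\Omega_0$ the point
$\Lambda$ belongs to every $I_n$. Thus $X(\Lambda+h_n)-X(\Lambda)\ge n\psi(h_n)$ for all $n\ge3$,
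and $h_n\to0$.
\end{proof}

We can now prove the theorem of Lee and Xiao.

\begin{theorem}[{\cite[Theorem 4.3]{LX22}}]\label{Thm:sing}
Fix $\tau_0>0$.
\begin{enumerate}
\item[(i)] For some positive and finite $\mathscr F_{\tau_0}$-measurable random variable $\Lambda$,
\[
L(\tau_0,\Lambda)=\limsup_{h\to0+}
\frac{|\tilde u(\tau_0,\Lambda+h)-\tilde u(\tau_0,\Lambda)|}{\sqrt{h^{2-\beta}\log\log(1/h)}}
=\infty\quad\text{a.s.}
\]
\item[(ii)] For every positive and finite $\mathscr F_{\tau_0}$-measurable random variable $\Lambda$,
\[
\P\Big(\text{for all }\tau>\tau_0:\ \ L(\tau_0,\Lambda)=\infty\iff L(\tau,\Lambda)=\infty\Big)=1.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Lambda$ be as in (ii), and apply Proposition \ref{Prop:comp} with $a=\tau_0$. Almost surely,
for all $\tau\ge\tau_0$,
\[
L(\tau,\Lambda)=\infty\iff\ell_{\tau_0}(\Lambda)=\infty.
\]
The condition on the right does not involve $\tau$, which proves (ii). It holds almost surely for
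the random variable of Lemma \ref{Lem:point}, which proves (i).
\end{proof}

The reflection $x\mapsto-x$ preserves the law of the noise and each $\mathscr F_a$, and it exchanges
$\tau$ and $\lambda$. So the theorem also holds with the two families of characteristics interchanged.

\end{document}
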